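\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\SL{\mathrm{SL}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\lhp{\mathfrak{H}^-}
\newcommand\fd{\mathfrak{F}}
\newcommand\im{\operatorname{Im}}
\newcommand\cp{\mathrm{cp}}
\newcommand\T{\mathbf{T}}
\newcommand\Bt{\mathsf{B}}
\newcommand\ph{\varphi}
\newcommand\Dm[2]{{}^-\mathcal{D}_{#1}^{#2}}
\newcommand\Dp[2]{{}^+\mathcal{D}_{#1}^{#2}}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Modular cocycles and the beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and Choie paired the cup product of two Eichler cocycles of
real weight with an entire modular form, and expressed the result as a
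triple integral. We give a short proof of their formula, for the same
weights and modular forms. It rests on the binomial series and Euler's
beta integral, and needs neither representation theory nor
transformations of hypergeometric functions. The method also shortens
the proof of their version of Haberland's formula.
\end{abstract}

\maketitle

\section{Introduction}

Eichler \cite{Ei} attached cohomology classes to modular forms of
integral weight, and Knopp \cite{Kn} did so for real weights. For a
modular form $f$ of weight $r\in\RR$ on $\Gamma=\SL_2(\ZZ)$ the Eichler
cocycle is
\begin{equation}\label{cf}
c_f(z_1,z_2;t)=\int_{z_1}^{z_2} f(\tau)\,(\tau-t)^{r-2}\,d\tau .
\end{equation}
Here $t$ lies in the lower half-plane $\lhp$ and the path lies in the
upper half-plane~$\uhp$. For a cusp form the path may end at~$\infty$.

Haberland \cite{Ha} expressed the Petersson scalar product in even
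weight by means of a cup product. Bruggeman and Choie \cite{BC} carried
this over to positive real weights, and went on to study the cup product
of the Eichler cocycles of a modular form $f_1$ and a cusp form $f_2$,
of weights $r_1$ and~$r_2$. After multiplication of values, it is the
coinvariant represented by the function
\begin{equation}\label{cp}
\cp(f_1,f_2)=c_{f_1}(\rho-1,\rho)\cdot c_{f_2}(i,\infty),
\qquad \rho=e^{\pi i/3}.
\end{equation}
To detect this coinvariant they pair it with an entire modular form
$f_3$ of weight $r_3=4-r_1-r_2$:
\begin{equation}\label{T}
\T(f_1,f_2,f_3)=\bigl[f_3,\cp(f_1,f_2)\bigr]_{r_3}.
\end{equation}
We recall the bilinear form $[\cdot,\cdot]_r$ in
Section~\ref{sect-dual}. Writing $A_r(v)\supset M_r(v)\supset S_r(v)$
for the spaces of all holomorphic, of entire, and of cuspidal modular
forms with multiplier system $v$, we can state their main result.

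\begin{thm}[{\cite[Theorem 1.1]{BC}}]\label{thm-tri}
Suppose that $r_1<2$, $0<r_2<2$, $r_1+r_2+r_3=4$ and $v_1v_2v_3=1$, and
put
\[ C=\frac{(-2i)^{r_3}\,\Gamma(r_3)}{\Gamma(2-r_1)\,\Gamma(2-r_2)}. \]
For all $f_1\in A_{r_1}(v_1)$, $f_2\in S_{r_2}(v_2)$ and
$f_3\in M_{r_3}(v_3)$ we have
\begin{align}
\T(f_1,f_2,f_3)
&=C\int_{\rho-1}^{\rho}f_1(\tau_1)\int_i^\infty f_2(\tau_2)\notag\\
&\quad\cdot\int_0^1 f_3\bigl(\tau_1+u(\tau_2-\tau_1)\bigr)\,
 u^{1-r_2}(1-u)^{1-r_1}\,du\,d\tau_2\,d\tau_1\label{tiu}\\
&=C\int_{\rho-1}^{\rho}f_1(\tau_1)\int_i^\infty f_2(\tau_2)\notag\\
&\quad\cdot\int_{\tau_1}^{\tau_2} f_3(z)
 \Bigl(\frac{z-\tau_1}{\tau_2-\tau_1}\Bigr)^{1-r_2}
 \Bigl(\frac{\tau_2-z}{\tau_2-\tau_1}\Bigr)^{1-r_1}
 \frac{dz\,d\tau_2\,d\tau_1}{\tau_2-\tau_1}.\label{tiz}
\end{align}
The variables $\tau_1$ and $\tau_2$ move along geodesics, and $u$ along
$[0,1]$. The variable $z$ may follow any path in $\uhp$ from $\tau_1$ to
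$\tau_2$ not crossing $\ell\smallsetminus s$, with $\ell$ the geodesic
through these two points and $s$ the part of $\ell$ between them.
\end{thm}

The proof in \cite[\S\S8.1, 8.2, 9.4]{BC} writes $\T$ as a limit of
fourfold integrals. An intertwining operator between principal series
representations of the universal covering group of $\SL_2(\RR)$ is used
to move $\tau_1$ and $\tau_2$ to the imaginary axis, where one
integration can be carried out. The hypergeometric function that results
is treated with Kummer's relations, and a contour is contracted onto its
branch cut.

We replace these steps by two observations. Pairing a function $h$ with
the kernel $t\mapsto(z-t)^{-r}$ gives $(-2i)^rh(z)$. And the product of
the kernels at $\tau_1$ and $\tau_2$ in \eqref{cp} is an average of the
kernels $(z-t)^{-r_3}$ over the straight segment from $\tau_1$
to~$\tau_2$. So its pairing with $f_3$ is $(-2i)^{r_3}$ times the same
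average of~$f_3$. This gives the inner integral in~\eqref{tiu}.

\rmrk{Earlier work}
Both observations are classical in substance. The first is the
reproducing property of the weighted Bergman kernel; the case where $h$
is itself a kernel is computed in \cite[\S5]{BC}. The second is known as
Feynman's parametrization, after \cite{Fe}, and is basic to Carlson's
theory of Dirichlet averages \cite{Ca}. For products of generalized
Stieltjes transforms on the real line see Klebanov and Roozegar
\cite{KR} and Gomilko and Tomilov~\cite{GT}.

Up to a constant, the inner integral in \eqref{tiu} is the first of the
holographic operators of Kobayashi and Pevzner \cite[\S2.3]{KP}. Closest
to our argument is Labriet \cite[\S3.3]{La}. He shows that this operator
sends a Bergman kernel to a product of two kernels, and deduces that on
the Bergman space it is given by pairing with that product. In our
notation he needs $r_1,r_2<1$, and $f_3$ square integrable on all of
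$\uhp$ for $y^{r_3-2}\,dx\,dy$, which no non-zero modular form is. Our
contribution is to see that the same mechanism applies directly to the
duality of \cite{BC}, and proves Theorem~\ref{thm-tri} in its whole
range. The proof takes only definitions from \cite{BC}, and uses no
result of the other works.

\rmrk{Overview of the paper}
Section~\ref{sect-mf} fixes notation. Section~\ref{sect-dual} contains
the reproducing formula, and Section~\ref{sect-tri} the proof of
Theorem~\ref{thm-tri}. In Section~\ref{sect-Hab}, on which that proof
does not depend, we derive from the reproducing formula the invariance
of the duality and Haberland's formula in real weight.

\section{Modular forms and spaces of holomorphic functions}
\label{sect-mf}

Powers have their principal values unless we say otherwise. We write
$z=x+iy$, and denote by $\fd$ the standard fundamental domain
$|z|\geq1$, $|x|\leq\frac12$.

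\rmrk{Modular forms}
The multiplier systems $v$ for the weight $r\in\RR$ are those of the
powers $\eta^{2p}$ of Dedekind's function with $p\equiv r\bmod2$. They
satisfy $|v|=1$. A holomorphic function $f$ on $\uhp$ belongs to
$A_r(v)$ if $f(\gamma z)=v(\gamma)(cz+d)^rf(z)$ for every
$\gamma\in\Gamma$, where $(c,d)$ is the lower row of~$\gamma$. It
belongs to $M_r(v)$ if moreover $f(z)\ll1$ as $y\to\infty$, and to
$S_r(v)$ if $f(z)\ll_N y^{-N}$ as $y\to\infty$ for every~$N$.

\rmrk{Disk coordinate}
Put $w(z)=\frac{z-i}{z+i}$, and $\delta(z)=1-|w(z)|$ for $z\in\uhp$.
Since $1-|w(z)|^2=4y/|z+i|^2$, we have
\begin{equation}\label{delta}
\frac{2y}{|z+i|^2}\leq\delta(z)\leq\frac{4y}{|z+i|^2}
\leq4\min\bigl(y,|z|^{-1}\bigr).
\end{equation}
Given $r$, we expand holomorphic functions $h$ on $\uhp$ and $\ph$ on
$\lhp$ as follows:
\begin{equation}\label{exp}
\begin{aligned}
h^+(z)&:=(-i-z)^r\,h(z)=\sum_{n\geq0}h_n\,w(z)^n,\\
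\ph^-(t)&:=(i-t)^r\,\ph(t)=\sum_{n\geq0}\ph_n\,w(t)^{-n}.
\end{aligned}
\end{equation}

\rmrk{Spaces of functions}
We use three of the spaces of \cite[\S4.1]{BC}. The multiplier system
affects only the action of $\Gamma$ on them, and we omit it from the
notation.

The space $\Dm r\infty$ consists of the $\ph$ for which $\ph^-$ is
smooth up to the boundary circle $|w|=1$, with the topology of smooth
functions on that circle. In terms of Fourier coefficients, the norms
$\sup_n(1+n)^N|\ph_n|$ are all finite, and they define the topology. The
subspace $\Dm r\omega$, in which $\ph^-$ continues holomorphically
across the circle, contains the finite sums and is therefore dense.

The space $\Dp r{-\infty}$ consists of the $h$ with
$h^+(z)\ll y^{-N}+|z|^N$ for some $N>0$. For such $h$ we get
$h^+\ll\delta^{-N}$ from \eqref{delta}, and Cauchy's estimate on the
circle $\delta=1/(n+2)$ gives
\begin{equation}\label{hn}
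h_n\ll(1+n)^N.
\end{equation}

For $r>0$ we have
\begin{equation}\label{MD}
M_r(v)\subset\Dp r{-\infty}.
\end{equation}
Indeed, $f\in M_r(v)$ is bounded on $\fd$, and $|cz+d|\geq\min(1,y)$ for
all $\gamma\in\Gamma$. Choosing $\gamma$ with $\gamma z\in\fd$ we find
$f(z)\ll\max(1,y^{-r})$, and hence $f^+(z)\ll y^{-2r}+|z|^{2r}$.

\section{Duality}\label{sect-dual}

In this section $r\in\RR\smallsetminus\ZZ_{\leq0}$. We put
$(r)_n=r(r+1)\cdots(r+n-1)$. Since $(r)_n/n!\sim n^{r-1}/\Gamma(r)$,
this quotient and its inverse grow at most polynomially in~$n$.

\subsection{The bilinear form}
For $h\in\Dp r{-\infty}$ and $\ph\in\Dm r\infty$ we put
\begin{equation}\label{dual}
[h,\ph]_r=\sum_{n\geq0}\frac{n!}{(r)_n}\,h_n\,\ph_n .
\end{equation}
By \eqref{hn} the series converges absolutely and is continuous
in~$\ph$.

This is the bilinear form of \cite[Theorem 4.1]{BC}, where the series
appears in part~iv). Let us check it against the definition given there.
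For $\ph\in\Dm r\omega$ that definition reads, with $h^+$ and $\ph^-$
viewed as functions of the disk coordinate,
\[
\frac1{(2\pi i)^2}\oint_{|w|=R_2}\oint_{|\xi|=R_1}
h^+(w)\,\ph^-(\xi)\sum_{n\geq0}\frac{n!}{(r)_n}
\Bigl(\frac\xi w\Bigr)^n\,\frac{d\xi}\xi\,\frac{dw}w ,
\]
where $R_1<R_2<1$ are close to~$1$. Termwise integration gives
\eqref{dual}. On $\Dm r\infty$ the form is defined in \cite{BC} by
continuous extension, so it equals \eqref{dual} there too.

\subsection{Reproducing formula}
We call a complex Borel measure $\mu$ on $\uhp$ \emph{rapidly
decreasing} if $\int\delta^{-N}\,d|\mu|<\infty$ for all $N\geq0$.

\begin{lem}\label{lem-rep}
If $\mu$ is rapidly decreasing, then $\ph(t)=\int(z-t)^{-r}\,d\mu(z)$
defines an element of $\Dm r\infty$, and
\[
[h,\ph]_r=(-2i)^r\int h\,d\mu\qquad\text{for all }h\in\Dp r{-\infty}.
\]
\end{lem}

\begin{proof}
Write $w=w(z)$. For $t\in\lhp$ we have
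\[ \frac{z-t}{i-t}=\frac{1-w/w(t)}{1-w}. \]
On the left the numerator and denominator lie in the upper half-plane,
and on the right they lie in the right half-plane. So on each side the
principal power of the quotient is the quotient of the principal powers.
The binomial series gives
\begin{equation}\label{binom}
(i-t)^r(z-t)^{-r}=(1-w)^r\sum_{n\geq0}\frac{(r)_n}{n!}\,w^n\,w(t)^{-n}.
\end{equation}
For each integer $N\geq0$ we have
$\sum_n(1+n)^N|w|^n\leq N!\,\delta^{-N-1}$. Together with
$\delta\leq|1-w|\leq2$ this shows that
\begin{equation}\label{conv}
\sum_{n\geq0}(1+n)^N\int|1-w|^r\,|w|^n\,d|\mu|<\infty .
\end{equation}
Hence we may integrate \eqref{binom} termwise, and the resulting
coefficients
\[ \ph_n=\frac{(r)_n}{n!}\int(1-w)^r\,w^n\,d\mu \]
decrease faster than any power of~$n$. So $\ph\in\Dm r\infty$. In
\eqref{dual} the factors $(r)_n/n!$ cancel, and by \eqref{hn} and
\eqref{conv} we may sum under the integral sign:
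\[
[h,\ph]_r=\int(1-w)^r\sum_{n\geq0}h_nw^n\,d\mu
=\int\Bigl(\frac{2i}{z+i}\Bigr)^r(-i-z)^r\,h(z)\,d\mu(z).
\]
The two bases have arguments $\frac\pi2-\arg(z+i)$ and $\arg(z+i)-\pi$.
So the product of their powers is $(-2i)^r$.
\end{proof}

\section{Triple integral}\label{sect-tri}

We first write $\cp(f_1,f_2)$ in the form required by
Lemma~\ref{lem-rep}, which gives \eqref{tiu}. Formula \eqref{tiz} then
follows from Cauchy's theorem.

\subsection{Product of two kernels}
Let $\Bt(\alpha,\beta)=\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha+\beta)$.

\begin{lem}\label{lem-beta}
For $\alpha,\beta>0$ and $p,q\in\uhp$
\[
p^{-\alpha}q^{-\beta}=\frac1{\Bt(\alpha,\beta)}\int_0^1
\bigl((1-u)p+uq\bigr)^{-\alpha-\beta}\,u^{\beta-1}(1-u)^{\alpha-1}\,du .
\]
\end{lem}

\begin{proof}
As $\uhp$ is convex, both sides are holomorphic in $p$ and in~$q$. By
the identity theorem we may assume that $p$ and $q$, and hence
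$D=(1-u)p+uq$, lie on the positive imaginary axis. Now substitute
\[
\lambda=\frac{uq}D,\qquad 1-\lambda=\frac{(1-u)p}D,\qquad
d\lambda=\frac{pq}{D^2}\,du
\]
in Euler's integral
$\Bt(\alpha,\beta)=\int_0^1\lambda^{\beta-1}(1-\lambda)^{\alpha-1}\,
d\lambda$.
\end{proof}

\begin{proof}[Proof of formula \eqref{tiu}]
Take $\alpha=2-r_1$ and $\beta=2-r_2$. Both are positive, and their sum
is~$r_3$. Let $\mu$ be the image of the measure
\[
\Bt(\alpha,\beta)^{-1}f_1(\tau_1)\,f_2(\tau_2)\,
u^{1-r_2}(1-u)^{1-r_1}\,du\,d\tau_2\,d\tau_1
\]
on the domain of integration of \eqref{tiu} under the map
$(\tau_1,\tau_2,u)\mapsto z=(1-u)\tau_1+u\tau_2$.

On this domain $\im z\geq\frac12\sqrt3$ and $|z|\leq|\tau_2|$. So
$\delta(z)^{-1}\leq(1+|\tau_2|)^2$ by \eqref{delta}. The function $f_1$
is bounded on the arc from $\rho-1$ to $\rho$, the cusp form $f_2$
decreases faster than any power of $|\tau_2|$, and
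$u^{1-r_2}(1-u)^{1-r_1}$ is integrable. Thus $\mu$ is rapidly
decreasing.

Lemma~\ref{lem-beta}, with $p=\tau_1-t$ and $q=\tau_2-t$, gives
\begin{align*}
\cp(f_1,f_2)(t)&=\int_{\rho-1}^\rho\int_i^\infty
f_1(\tau_1)f_2(\tau_2)\,(\tau_1-t)^{-\alpha}(\tau_2-t)^{-\beta}\,
d\tau_2\,d\tau_1\\
&=\int(z-t)^{-r_3}\,d\mu(z).
\end{align*}
By \eqref{MD} we can apply Lemma~\ref{lem-rep} with $h=f_3$. We obtain
\[ \T(f_1,f_2,f_3)=(-2i)^{r_3}\int f_3\,d\mu , \]
which is \eqref{tiu}.
\end{proof}

\subsection{Change of path}

\begin{proof}[Completion of the proof of Theorem~\ref{thm-tri}]
We compare the inner integrals for fixed $\tau_1\neq\tau_2$. This omits
only the point $(i,i)$ from the outer integration.

Let $U$ be the complement in $\uhp$ of the two closed rays that form the
closure of $\ell\smallsetminus s$. A M\"obius transformation takes $U$
to a disk with two radial slits, so $U$ is simply connected. It contains
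the open straight segment $e$ from $\tau_1$ to $\tau_2$, because $e$
either lies in $s$ or is a chord of the half-circle~$\ell$. The two
quotients in \eqref{tiz} have no zeros in $U$ and are positive on~$e$.
Their powers are understood as the holomorphic branches on $U$ that are
positive on $e$; thus the cuts lie along the two rays, as in
\cite[\S8.2]{BC}.

For the path $e$, the substitution $z=\tau_1+u(\tau_2-\tau_1)$ turns the
inner integral in \eqref{tiz} into that in \eqref{tiu}. To handle other
paths, take a primitive $G$ of the integrand on~$U$. Near $\tau_1$ the
integrand is a branch of $(z-\tau_1)^{\beta-1}$ times a power series in
$z-\tau_1$. Since $\beta>0$, termwise integration shows that $G$ has a
limit $G(\tau_1)$ at~$\tau_1$. Since $\alpha>0$, it has a limit
$G(\tau_2)$ at $\tau_2$ as well. So the integral equals
$G(\tau_2)-G(\tau_1)$ for every path through~$U$. The same holds for a
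path that touches a ray without crossing it, with the boundary values of
the integrand and of $G$ taken from the side of the path.
\end{proof}

\section{Invariance and the Petersson scalar product}\label{sect-Hab}

Two further results of \cite{BC} follow quickly from
Lemma~\ref{lem-rep}. For $\gamma\in\Gamma$ and $t\in\lhp$ we take
$\arg(ct+d)\in[-\pi,\pi)$. Then, for $z\in\uhp$ and $\kappa\in\RR$,
\begin{equation}\label{cov}
(\gamma z-\gamma t)^\kappa
=(z-t)^\kappa\,(cz+d)^{-\kappa}\,(ct+d)^{-\kappa}.
\end{equation}
Indeed, this is clear for $\kappa=1$. For general $\kappa$ the ratio of
the two sides is therefore constant on $\uhp\times\lhp$, and it equals
$1$ for $t=\bar z$.

\subsection{Invariance of the duality}
The actions of $\Gamma$ in weight $r$ are
\[
h|\gamma\,(z)=v(\gamma)^{-1}(cz+d)^{-r}h(\gamma z),\qquad
\ph|^-\gamma\,(t)=v(\gamma)(ct+d)^{-r}\ph(\gamma t).
\]
On $h^+$ and $\ph^-$ they amount to composition with an automorphism of
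the disk and multiplication by a function holomorphic on the closed
disk. So the first preserves $\Dp r{-\infty}$, and the second is
continuous on $\Dm r\infty$.

\begin{prop}[{see \cite[Theorem 4.1]{BC}}]
Let $r\notin\ZZ_{\leq0}$. Then $[h|\gamma,\ph|^-\gamma]_r=[h,\ph]_r$ for
all $h\in\Dp r{-\infty}$, $\ph\in\Dm r\infty$ and $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Put $k_z(t)=(z-t)^{-r}$. By \eqref{cov} we have
$k_{\gamma z}|^-\gamma=v(\gamma)(cz+d)^rk_z$. Lemma~\ref{lem-rep},
applied to point masses, shows that both sides equal
$(-2i)^rh(\gamma z)$ if $\ph=k_{\gamma z}$. The difference of the two
sides is continuous in $\ph$, so it has the form $\sum_ne_n\ph_n$ with
$e_n$ of polynomial growth. It vanishes on all~$k_z$. By \eqref{binom}
this means that $\sum_ne_n\frac{(r)_n}{n!}w^n=0$ for $|w|<1$. So all
$e_n$ are zero.
\end{proof}

In particular, $\T(f_1,f_2,f_3)$ depends on $\cp(f_1,f_2)$ only through
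the coinvariant that it represents.

\subsection{Haberland's formula}
The Knopp cocycle of $f$ is
$c^K_f(z_1,z_2;z)=\overline{c_f(z_1,z_2;\bar z)}$. In a weight
$-m\in\ZZ_{\leq0}$ the duality of \cite{BC} is defined for polynomials
$\ph$ of degree at most $m$, by the terms of \eqref{dual} with
$n\leq m$. The series \eqref{binom} ends at the same place, so
Lemma~\ref{lem-rep} and its proof hold in these weights too.

\begin{thm}[{\cite[Theorem 5.1]{BC}}]
For $r>0$ and $f_1,f_2\in S_r(v)$
\[
\bigl[c^K_{f_2}(i,\infty),c_{f_1}(\rho-1,\rho)\bigr]_{2-r}
=-2i\int_\fd f_1(z)\,\overline{f_2(z)}\,y^{r-2}\,dx\,dy .
\]
\end{thm}

\begin{proof}
Put $h=c^K_{f_2}(i,\infty)$. Lemma~\ref{lem-rep} shows that
$c_{f_2}(i,\infty)\in\Dm{2-r}\infty$. Hence $h^+$ is bounded, and
$h\in\Dp{2-r}{-\infty}$. By the same lemma the left hand side equals
\begin{equation}\label{arc}
(-2i)^{2-r}\int_{\rho-1}^\rho f_1(z)\,h(z)\,dz .
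\end{equation}

What remains is a form of Haberland's argument \cite{Ha}, also used in
\cite[\S5]{BC}. We have $h=F_\infty-F_i$, with
\[
F_P(z)=\overline{\int_z^Pf_2(\tau)\,(\tau-\bar z)^{r-2}\,d\tau}\,.
\]
If $\gamma P=P$, then \eqref{cov} gives
$F_P(\gamma z)=v(\gamma)^{-1}(cz+d)^{2-r}F_P(z)$, so that $f_1F_P\,dz$
is invariant under~$\gamma$. The map $z\mapsto-1/z$ fixes $i$ and
reverses the arc from $\rho-1$ to~$\rho$. So $F_i$ contributes nothing
to \eqref{arc}. The map $z\mapsto z+1$ fixes $\infty$, so the integrals
of $f_1F_\infty\,dz$ over the vertical sides of $\fd$ cancel. On $\fd$
the function $F_\infty$ is bounded, and $f_1$ tends to zero at the cusp.
Finally,
$\partial_{\bar z}F_\infty=-(-2iy)^{r-2}\,\overline{f_2(z)}$ and
$d\bar z\wedge dz=2i\,dx\wedge dy$. By Stokes' theorem, \eqref{arc}
equals
\[
(-2i)^{2-r}\int_\fd f_1\,\partial_{\bar z}F_\infty\;d\bar z\wedge dz
=-2i\int_\fd f_1\,\overline{f_2}\,y^{r-2}\,dx\,dy .\qedhere
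\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{BC} R.~Bruggeman, Y.~Choie: \emph{Modular cocycles and cup
product;} arXiv:1811.10359 (2018).

\bibitem{Ca} B.\,C.~Carlson: \emph{Special Functions of Applied
Mathematics;} Academic Press, 1977.

\bibitem{Ei} M.~Eichler: \emph{Eine Verallgemeinerung der Abelschen
Integrale;} Math.\ Z.\ \textbf{67} (1957) 267--298.

\bibitem{Fe} R.\,P.~Feynman: \emph{Space-time approach to quantum
electrodynamics;} Phys.\ Rev.\ \textbf{76} (1949) 769--789.

\bibitem{GT} A.~Gomilko, Y.~Tomilov: \emph{To the theory of generalized
Stieltjes transforms;} arXiv:2210.03474 (2022).

\bibitem{Ha} K.~Haberland: \emph{Perioden von Modulformen einer
Variabler und Gruppencohomologie,~I;} Math.\ Nachr.\ \textbf{112} (1983)
245--282.

\bibitem{KR} L.\,B.~Klebanov, R.~Roozegar: \emph{Modified Stieltjes
transform and generalized convolutions;} arXiv:1605.02943 (2016).

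\bibitem{Kn} M.\,I.~Knopp: \emph{Some new results on the Eichler
cohomology of automorphic forms;} Bull.\ Amer.\ Math.\ Soc.\ \textbf{80}
(1974) 607--632.

\bibitem{KP} T.~Kobayashi, M.~Pevzner: \emph{Inversion of Rankin--Cohen
operators via holographic transform;} arXiv:1812.09733 (2018).

\bibitem{La} Q.~Labriet: \emph{Holographic transform for tensor product
of holomorphic discrete series;} arXiv:2004.14012 (2020).

\end{thebibliography}

\end{document}
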